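# Third moments in cryo-EM: a short proof by multiplying binary forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Lederman, Sun, Wang and Xu proved that the first three moments of cryo-EM images locally determine a generic band-limited volume up to rotation, given at least four radial functions in each angular degree. We give a short, computer-free proof. A rescaling removes the mixing caused by the projection, and the theorem then reduces to multiplying monomials in two variables. The proof treats the projected and unprojected models together. It also works with two radial functions, as conjectured by Bandeira et al. We add short proofs of the accompanying Fisher information theorem and of the inductive step for spherical registration.

## 1. Introduction

### The model and the theorem

Let $H_l$ be the space of complex harmonic polynomials on $\mathbb R^3$ that are homogeneous of degree $l$. It has dimension $2l+1$. Fix $L\ge1$ and shell counts $S_0,\dots,S_L\ge1$. A *signal* is a family
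$$f=(f_{ls}),\qquad f_{ls}\in H_l,\quad 0\le l\le L,\quad 1\le s\le S_l .$$
Signals form a space of dimension $d=\sum_l(2l+1)S_l$, on which $SO(3)$ acts. Put $f_{ls}=0$ for $s>S_l$.

A signal represents the volume whose Fourier transform at $\rho x$, with $|x|=1$, is $\sum_{l,s}\psi_s(\rho)f_{ls}(x)$. Here the $\psi_s$ are fixed, linearly independent, real radial functions. The volume is real when every $i^{-l}f_{ls}$ has real coefficients. We call such signals *real*.

By the Fourier slice theorem, a noiseless projection image is linearly equivalent to the list of coefficients $c_{s,q}=c_{s,q}(f,g)$ in
$$\sum_l f_{ls}\big(g(\cos\varphi,\sin\varphi,0)\big)=\sum_q c_{s,q}\,e^{iq\varphi}.$$
The rotation $g\in SO(3)$ is Haar distributed, and $\mathbb E$ denotes the average over $g$. We use three algebras of polynomials in $f$:

- $\mathcal M_k$ is generated by the moments of the $c_{s,q}$ of order at most $k$. This is the projected model.
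- $\mathcal R_k$ is generated by all $SO(3)$-invariants of degree at most $k$. This is the unprojected model.
- $\mathcal R$ is the algebra of all invariants.

Thus $\mathcal M_k\subseteq\mathcal R_k\subseteq\mathcal R$. These are the complexifications of the real algebras in [1], so they have the same transcendence degrees.

**Theorem 1.** *If $S_1,\dots,S_L\ge2$, then*
$$\begin{aligned}
\operatorname{trdeg}\mathcal M_1&=\operatorname{trdeg}\mathcal R_1=S_0,\\
\operatorname{trdeg}\mathcal M_2&=\operatorname{trdeg}\mathcal R_2=\sum_{l=0}^L\sum_{s=1}^{S_l}\min(s,2l+1),\\
\operatorname{trdeg}\mathcal M_3&=\operatorname{trdeg}\mathcal R_3=\operatorname{trdeg}\mathcal R=d-3 .
\end{aligned}$$

The inner sum equals $S_l(S_l+1)/2$ if $S_l<2l+1$, and $(2l+1)(S_l-l)$ otherwise. This is the formula in [1].

The generic list recovery theorem of [2] says that a finite family of invariants with transcendence degree $\operatorname{trdeg}\mathcal R$ determines a generic real signal up to finitely many orbits. By Theorem 1, the first three moments of the images therefore do so.

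### Previous results

Kam [3] proposed using third moments in cryo-EM. Bandeira, Blum-Smith, Kileel, Niles-Weed, Perry and Wein [2] conjectured that $\operatorname{trdeg}\mathcal M_3=d-3$ for equal shell counts $S\ge2$. They checked small cases by computer.

Fan, Lederman, Sun, Wang and Xu proved the statements about $\mathcal R_k$ for $S_l\ge2$ [1, Theorem 4.6]. Their main cryo-EM result gives the statements about $\mathcal M_k$ for $S_l\ge4$ [1, Theorem 4.10]. They left two and three shells open. Their proof uses Wigner matrices, a non-vanishing lemma for Clebsch–Gordan coefficients, and tables of Jacobian blocks. In the projected case it also tracks a chosen monomial through a large determinant.

Later work proves the stronger conclusion of unique recovery, under hypotheses that do not cover these theorems.

- Bendory, Edidin, Katz and Kreymer [4] treat the unprojected model with $S_l\ge3$. They use computer-verified low degrees.
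- Balanov, Bendory, Edidin, Katz, Kreymer and Sharon [5] treat the projected model, up to reflection, when $S_l-S_{l+2}\ge3$ for all $l$. This excludes equal shell counts once $L\ge2$. They also discuss an earlier result that needs a full-rank hypothesis on the coefficient matrices.

I know of no proof of [1, Theorem 4.10] other than the original.

### What is new

Section 2 proves Theorem 1 using only the Jacobian criterion and textbook facts about $SO(3)$. It evaluates no determinant and uses no formula for Clebsch–Gordan coefficients. To my knowledge, the projected statement is new for general shell counts when some $S_l$ is 2 or 3. In particular, it settles the conjecture of [2] stated above.

Several ingredients are known. Induction on the degree ("frequency marching") and testing ranks at special points appear in [1, 2, 6]. Couplings of degrees $(a,b,a+b)$ are used in [1, 4, 5], and [5] isolates them through its hypothesis on the shell counts. The correspondence between harmonics and binary forms is classical, as is passage to initial forms.

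The simplification has two parts. A rescaling isolates these couplings for *arbitrary* shell counts. In binary-form coordinates, the remaining rank problem is a problem of adding small sets of integers.

Sections 3 and 4 treat two companion theorems of [1]. Section 3 proves the Fisher information theorem in full. Section 4 proves the spherical registration theorem from the same computer-verified base case that [1] needs. The landscape theorems and circle models of [1] are not considered.

## 2. Proof of Theorem 1

The *rank* of a family of polynomials is the maximum, over all points, of the dimension spanned by their differentials. The maximum is attained outside a proper algebraic subset, and hence at generic real points. The **Jacobian criterion** says that the rank equals the transcendence degree of the algebra the family generates.

We also use the following **triangular rule**. Split the variables into ordered blocks. Suppose the family $P_j$ involves only blocks $1,\dots,j$, and its partial Jacobian in block $j$ has rank $\rho_j$ at some point. Then $\bigcup_jP_j$ has rank at least $\sum_j\rho_j$.

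The point may depend on $j$. Indeed, the relevant minors are nonzero polynomials, so they are all nonzero at a generic point, and the full Jacobian is block triangular.

### Step 1. Remove the projection

Let $\nu=\frac12(1,-i,0)$ and $N=(0,0,1)$. For a polynomial $h$, define three functions of $g$:
$$h^+=h(g\nu),\qquad h^-=h(g\bar\nu),\qquad h^0=h(gN).$$
Consider these invariant polynomials in $f$:
$$\begin{array}{lll}
\text{(A)}& f_{0s},\\[2pt]
\text{(B)}& \mathbb E\,[f_{lt}^+\,f_{ls}^-], & l\ge1,\\[2pt]
\text{(C)}& \mathbb E\,[f_{at}^+\,f_{bu}^+\,f_{ls}^-], & a,b\ge1,\ a+b=l,\\[2pt]
\text{(D)}& \mathbb E\,[f_{2u}^0\,f_{lt}^+\,f_{ls}^-], & l\ge2 .
\end{array}$$
Family (D) is needed only when some $S_l$ equals 2.

**Lemma 2.** *The transcendence degrees of $\mathcal M_1,\mathcal M_2,\mathcal M_3$ are at least the ranks of (A), of (A)–(B), and of (A)–(D), respectively.*

*Proof.* We have $(\cos\varphi,\sin\varphi,0)=e^{i\varphi}\nu+e^{-i\varphi}\bar\nu$. So on the rotated equator, $h\in H_l$ has only the frequencies $-l,-l+2,\dots,l$, and its coefficient at $\pm l$ is $h^\pm$. If $l=2$, its constant coefficient is $-\frac12h^0$, because a harmonic quadratic form has trace zero.

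Put $f^\varepsilon=(\varepsilon^lf_{ls})$. Then
$$c_{s,\pm l}(f^\varepsilon,g)=\varepsilon^lf_{ls}^\pm+O(\varepsilon^{l+2})\quad(l\ge1),\qquad
c_{u,0}(f^\varepsilon,g)=f_{0u}-\tfrac12\varepsilon^2f_{2u}^0+O(\varepsilon^4).$$
Nonconstant harmonics have mean zero, so $\mathbb E\,c_{s,0}=f_{0s}$, which is (A). Now evaluate the following at $f^\varepsilon$:
$$\varepsilon^{-2l}\,\mathbb E[c_{t,l}\,c_{s,-l}],\qquad
\varepsilon^{-2l}\,\mathbb E[c_{t,a}\,c_{u,b}\,c_{s,-l}],\qquad
-2\varepsilon^{-2l-2}\,\mathbb E[(c_{u,0}-\mathbb Ec_{u,0})\,c_{t,l}\,c_{s,-l}].$$
These are polynomials in $(\varepsilon,f)$, and at $\varepsilon=0$ they equal (B), (C) and (D). A Jacobian minor that is nonzero at $\varepsilon=0$ remains nonzero for small $\varepsilon\ne0$. For such $\varepsilon$, the three expressions are elements of $\mathcal M_2,\mathcal M_3,\mathcal M_3$ composed with the invertible linear map $f\mapsto f^\varepsilon$. That composition does not change ranks. ∎

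### Step 2. Pass to binary forms

Write $\xi=x+iy$ and $\eta=x-iy$. Realize $g$ by the usual double cover:
$$\begin{pmatrix}z&\xi\\ \eta&-z\end{pmatrix}\longmapsto U\begin{pmatrix}z&\xi\\ \eta&-z\end{pmatrix}U^*,\qquad
U=\begin{pmatrix}\alpha&-\bar\beta\\ \beta&\bar\alpha\end{pmatrix},$$
where $(\alpha,\beta)$ is uniform on the unit sphere of $\mathbb C^2$. The vectors $\nu$ and $N$ have $(\xi,\eta,z)=(1,0,0)$ and $(0,0,1)$. Multiplying the matrices gives
$$\xi^+=\alpha^2,\quad \eta^+=-\beta^2,\quad z^+=-\alpha\beta,\qquad
\eta^0=2\bar\alpha\beta,\quad z^0=|\alpha|^2-|\beta|^2. \tag{1}$$

Let $\mathcal B_l$ be the space of homogeneous polynomials of degree $2l$ in $\alpha,\beta$. **The map $h\mapsto h^+$ is an isomorphism $H_l\to\mathcal B_l$.**

To see this, note that every monomial in $\mathcal B_l$ is a product of $l$ factors from $\alpha^2,\beta^2,\alpha\beta$. Every homogeneous polynomial in $x,y,z$ is harmonic modulo $x^2+y^2+z^2$, and this quadratic vanishes at $g\nu$. So the map is onto, and both spaces have dimension $2l+1$.

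Define a basis $e_{l,m}$ of $H_l$ by
$$e_{l,m}^+=\alpha^{l-m}\beta^{l+m},\qquad -l\le m\le l .$$
Call $m$ the *weight*. Weights add under multiplication:
$$e_{a,m}^+\,e_{b,n}^+=e_{a+b,\,m+n}^+ . \tag{2}$$

Let $\pi_l$ be the $L^2$-orthogonal projection onto $\mathcal B_l$. Since $h^-=\overline{(\bar h)^+}$, the functions $h^-$ with $h\in H_l$ are exactly the conjugates of the elements of $\mathcal B_l$. Hence, for any family of continuous functions $F$ of $(\alpha,\beta)$,
$$\dim\operatorname{span}\{\,H_l\ni h\mapsto\mathbb E[Fh^-]\,\}=\dim\operatorname{span}\{\pi_lF\}. \tag{3}$$

Replacing $g$ by $g\operatorname{diag}(1,-1,-1)$ swaps $g\nu$ with $g\bar\nu$ and negates $gN$. Therefore, for $h,k\in H_l$ and $p\in H_a$ with $a$ even,
$$\mathbb E[h^+k^-]\ \text{ and }\ \mathbb E[p^0h^+k^-]\ \text{ are symmetric in } h,k. \tag{4}$$
If $a=l=2$, the second form is symmetric in all three arguments. Indeed, $H_2$ occurs once in $H_2\otimes H_2$, so every invariant trilinear form on traceless symmetric matrices is a multiple of $\operatorname{tr}(PHK)$.

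For family (D) we need one more rule.

**Lemma 3.** *Suppose $j=a$, or $(a,j)=(2,1)$. If $-l\le m\le l-j$, then $\pi_l(e_{a,j}^0\,e_{l,m}^+)$ is a nonzero multiple of $e_{l,m+j}^+$.*

*Proof.* By (1), $e_{a,a}=(-\eta)^a$ and $e_{2,1}=\eta z$. Hence
$$e_{a,a}^0=(-2\bar\alpha\beta)^a,\qquad e_{2,1}^0=2\bar\alpha\beta\,(|\alpha|^2-|\beta|^2).$$
Averaging over the phase of $\beta$ shows that the monomials $e_{l,n}^+$ are orthogonal. It also shows that $e_{a,j}^0e_{l,m}^+$ is orthogonal to each of them with $n\ne m+j$.

Put $p=l-m$ and $q=l+m+j$, and recall that $w=|\alpha|^2$ is uniform on $[0,1]$. Up to a nonzero constant, the remaining inner product is
$$\int_0^1w^p(1-w)^q\,dw\qquad\text{or}\qquad
\int_0^1(2w-1)\,w^p(1-w)^q\,dw=\frac{(p-q)\,p!\,q!}{(p+q+2)!}.$$
The first integral is positive. In the second, $p-q=-2m-1\ne0$. ∎

### Step 3. Cover all the weights

**Lemma 4.** *For each $2\le l\le L$ there is a signal $f$ for which $\mathcal B_l$ is spanned by the projections $\pi_lF$ of the functions*
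$$f_{at}^+f_{bu}^+\ \ (a,b\ge1,\ a+b=l),\qquad f_{l1}^+,\qquad f_{2u}^0f_{l1}^+\ \ (u=1,2;\text{ only }u=1\text{ if }l=2). \tag{5}$$

*Proof.* We take each component that we use to be a basis vector $e_{a,m}$. By (2) and Lemma 3, it suffices to produce every weight in $[-l,l]$.

*Three or more shells.* In each degree $1\le a<l$, choose the weights $-a,0,a$. Products from degrees $a$ and $l-a$ then include the weights $0,\pm a,\pm l$. As $a$ runs from $1$ to $l-1$, every weight appears. This case is all that [1, Theorem 4.10] requires.

*Two or more shells.* For $l=2$, choose the weights $\{-1,0\}$ in degree 1, and let $f_{21}=e_{2,1}$. The products give $-2,-1,0$. The other two functions in (5) give $1$ and $2$.

For $l\ge3$, let $f_{l1}=e_{l,-l}$ and choose the weights $\{1,2\}$ in degree 2. The last three functions in (5) give $-l,\,1-l,\,2-l$. It remains to cover $[3-l,\,l]$ by products.

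If $l=3$, choose $\{-1,1\}$ in degree 1. The sums are $0,1,2,3$.

If $l\ge4$, choose
$$\{a-1,\,a\}\ \text{ in degree } a\quad(1\le a\le l/2),\qquad
\{3a-l,\ 3a-l+2\}\ \text{ in degree } l-a\quad(1\le a<l/2).$$
These weights lie in the allowed ranges and agree with the choice in degree 2. For $a<l/2$, the sums are the four consecutive integers $4a-l-1,\dots,4a-l+2$. Together they cover $[3-l,\,l]$ if $l$ is odd, and $[3-l,\,l-2]$ if $l$ is even. In the even case, products within degree $l/2$ supply $l-1$ and $l$. ∎

### Step 4. Count

*Lower bounds.* Order the blocks $f_{ls}$ by $l$ and then by $s$. We apply Lemma 2 and the triangular rule.

Family (A) contributes 1 for each block $(0,s)$.

For a block $(l,s)$ with $l\ge1$, take the polynomials (B) with $t\le s$. By (3) and (4), their partial Jacobian in $f_{ls}$ has rank $\dim\operatorname{span}(f_{l1},\dots,f_{ls})$. Generically this is $\min(s,2l+1)$. This proves the lower bounds for $\mathcal M_1$ and $\mathcal M_2$.

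For $\mathcal M_3$ and $l\ge2$, take instead the polynomials $\mathbb E[Ff_{ls}^-]$ with $F$ in (5). They belong to (B)–(D) and involve no block after $(l,s)$. By (4) and the remark following it, the partial differential in $f_{ls}$ is
$$h\longmapsto\kappa\,\mathbb E[Fh^-],$$
where $\kappa\in\{1,2,3\}$ is the number of occurrences of $f_{ls}$ in the polynomial. By (3) and Lemma 4, these differentials have rank $2l+1$ at some point.

Thus every block contributes its full dimension, except that $(1,1)$ falls short by 2 and $(1,2)$ by 1. Hence $\operatorname{trdeg}\mathcal M_3\ge d-3$.

*Upper bounds.* By Schur's lemma, $\mathcal R_1$ is generated by the $f_{0s}$. Likewise $\mathcal R_2$ is generated by these and the inner products $\langle f_{ls},f_{lt}\rangle$ for $l\ge1$.

By Gram–Schmidt, every Gram matrix of $S_l$ vectors in $\mathbb R^{2l+1}$ is attained with the $s$-th vector supported on its first $\min(s,2l+1)$ coordinates. Restriction to this linear subspace is therefore injective on the algebra generated by the inner products. Its dimension gives the upper bound for $\mathcal R_2$.

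Finally, at a generic real signal the vectors $f_{11},f_{12}$ are independent, so the orbit has dimension 3. Differentials of invariants vanish on its tangent space. Hence $\operatorname{trdeg}\mathcal R\le d-3$.

Since $\mathcal M_k\subseteq\mathcal R_k\subseteq\mathcal R$, Theorem 1 follows. ∎

## 3. The Fisher information

This section proves [1, Theorem 2.7], which turns transcendence degrees into statistical rates. The proof in [1] uses an expansion of the population log-likelihood, local invariant coordinates, and a lemma on graded block matrices. We use one relative norm estimate instead. The Hermite expansion behind it is not new. Balanov, Bendory and Edidin [7] use it to obtain layered Fisher asymptotics in more general models.

Let $G\subseteq O(d)$ be compact and let $\Pi$ be any linear map on $\mathbb R^d$. We observe $Y=\Pi g\theta+\sigma Z$, where $g$ is Haar distributed and $Z$ is an independent standard Gaussian. Let $I$ be the Fisher information at $\theta$. It equals the Hessian of the negative population log-likelihood at the true parameter.

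Put $T_k(\theta)=\mathbb E(\Pi g\theta)^{\otimes k}$. Define $\mathcal M_k,\mathcal R_k,\mathcal R$ as before, now over $\mathbb R$. If $\Pi=\mathrm{Id}$, then $\mathcal M_k=\mathcal R_k$, because an invariant $p$ satisfies $p(\theta)=\mathbb E\,p(g\theta)$.

Let $W_k$ be the span of the gradients at $\theta$ of the entries of $T_1,\dots,T_k$, with $W_0=0$. Equivalently, $W_k=\{\nabla p(\theta):p\in\mathcal M_k\}$. Let $r_k=\dim W_k$, and let $K$ be least such that $W_j=W_K$ for all $j\ge K$.

**Theorem 5.** *For every $\theta$ there are $c,C>0$ such that (a)–(c) hold for all large $\sigma$ and $1\le k\le K$.*

*(a) $\ker I=W_K^\perp$, and exactly $r_k-r_{k-1}$ eigenvalues of $I$ lie in $[c\sigma^{-2k},C\sigma^{-2k}]$.*

*(b) The span $V_k$ of the leading $r_k$ eigenvectors satisfies $\|\sin\Theta(V_k,W_k)\|\le C/\sigma$.*

*(c) Every $w\in W_k$ is orthogonal to $\ker I$ and satisfies $w^\top I^\dagger w\le C\sigma^{2k}|w|^2$.*

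*For generic $\theta$, we have $r_k=\operatorname{trdeg}\mathcal M_k$ for all $k$. Suppose also that, for generic $\theta$, only finitely many orbits give the same law of $\Pi g\theta$. (This is automatic when $\Pi=\mathrm{Id}$.) Then generically $r_K=\operatorname{trdeg}\mathcal R=d-d_0$, where $d_0$ is the largest orbit dimension.*

*Proof.* Put $\tau=1/\sigma\le1$. Constants below may change from line to line, but do not depend on $\tau$, $v$ or $y$. We first show that, uniformly in $v$,
$$\sqrt{v^\top Iv}=(1+O(\tau))\,Q(v),\qquad
Q(v)^2:=\sum_{k=1}^K\frac{\tau^{2k}}{k!}\,\|\partial_vT_k\|^2 . \tag{6}$$

The density of $\tau Y$ with respect to the standard Gaussian measure $\gamma$ is
$$\Lambda(y)=\mathbb E\exp\Big(\tau\langle y,\Pi g\theta\rangle-\tfrac12\tau^2|\Pi g\theta|^2\Big)
=\sum_{k\ge0}\frac{\tau^k}{k!}\langle \mathrm{He}_k(y),T_k\rangle,$$
where $\mathrm{He}_k$ is the $k$-th Hermite tensor. Moreover $\sqrt{v^\top Iv}=\|\Lambda^{-1/2}\partial_v\Lambda\|_{L^2(\gamma)}$.

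If $v\perp W_K$, then every $\partial_vT_k$ vanishes, and so does $\partial_v\Lambda$. Hence $v^\top Iv$ and $Q(v)$ depend only on the component of $v$ in $W_K$. We may therefore assume $v\in W_K$, and then $Q(v)\ge c\tau^K|v|$.

Let $A(y)=\sum_{k=1}^K\frac{\tau^k}{k!}\langle\mathrm{He}_k(y),\partial_vT_k\rangle$. Hermite orthogonality gives $\|A\|_{L^2(\gamma)}=Q(v)$. We have
$$|A|\le C\,Q(v)\,e^{C|y|},\qquad
|\partial_v\Lambda-A|\le C\tau^{K+1}|v|\,e^{C|y|},\qquad
|\log\Lambda|\le C\tau(1+|y|).$$
The first bound holds term by term. The second is Taylor's theorem in $\tau$, using compactness of $G$. The third follows by bounding the exponent in $\Lambda$. Together they give
$$|\Lambda^{-1/2}\partial_v\Lambda-A|\le C\tau\,Q(v)\,e^{C|y|}.$$
Taking $L^2(\gamma)$ norms proves (6).

Let $P_k$ be the orthogonal projection onto $W_k$. The form $\sum_{j\le k}\|\partial_vT_j\|^2$ has kernel $W_k^\perp$. So for small $\tau$, (6) gives $\ker I=W_K^\perp$ and
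$$v^\top Iv\ge c\tau^{2k}|P_kv|^2\ \text{ for all } v,\qquad
v^\top Iv\le C\tau^{2k}|v|^2\ \text{ for } v\perp W_{k-1}. \tag{7}$$

(a) By (7) and the Courant–Fischer theorem, the decreasingly ordered eigenvalues satisfy $c\tau^{2k}\le\lambda_i\le C\tau^{2k}$ for $r_{k-1}<i\le r_k$. These intervals are disjoint for small $\tau$.

(b) If $u\perp V_k$ is a unit vector, then $c\tau^{2k}|P_ku|^2\le u^\top Iu\le C\tau^{2k+2}$. Hence $|P_ku|\le C\tau$. Since $\dim V_k=\dim W_k$, this is the claim.

(c) Put $v=I^\dagger w$, so that $Iv=w$. Then
$$(w^\top v)^2\le|w|^2|P_kv|^2\le C\sigma^{2k}|w|^2\,v^\top Iv=C\sigma^{2k}|w|^2\,w^\top v .$$

The sequence $\operatorname{trdeg}\mathcal M_k$ is eventually constant. The Jacobian criterion therefore gives $r_k=\operatorname{trdeg}\mathcal M_k$ for all $k$ at a generic $\theta$.

At such a point, choose $r_K$ moments with independent gradients. Nearby, these gradients span those of all other moments. So all moments are constant on a connected local level manifold of dimension $d-r_K$. Compactly supported laws are determined by their moments. Under the finiteness hypothesis, this manifold thus lies in finitely many orbits, and $d-r_K\le d_0$.

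Conversely, orbits have dimension $d_0$ on a nonempty open set, and gradients of invariants are normal to orbits. Hence $r_K\le\operatorname{trdeg}\mathcal R\le d-d_0$. ∎

Now apply Theorems 1 and 5 to either cryo-EM model with $L\ge2$ and at least two shells. At a generic signal and in high noise, the Fisher information has exactly three zero eigenvalues. The others lie on the scales $\sigma^{-2},\sigma^{-4},\sigma^{-6}$, with multiplicities given by the successive increments of the numbers in Theorem 1.

## 4. Spherical registration

Take the unprojected model with every $S_l=1$. Write $f_l=f_{l1}$, so that $d=(L+1)^2$. After complexification, this is the model of a band-limited function on the sphere.

**Theorem 6** ([1, Theorem 4.1]). *For $L\ge10$,*
$$\operatorname{trdeg}\mathcal R_1=1,\qquad \operatorname{trdeg}\mathcal R_2=L+1,\qquad
\operatorname{trdeg}\mathcal R_3=\operatorname{trdeg}\mathcal R=d-3 .$$

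Here, and only here, we use a published finite computation:

> The invariants of degree at most three on $H_1\oplus\dots\oplus H_{10}$ have transcendence degree $117$.

Bandeira et al. [2] verified this in exact arithmetic. The proof in [1] also checks this base case by computer, and cites it as Theorem 5.5 of [2]. I have not removed this computation.

What follows replaces the inductive step. In the arXiv text of [1], that step (Lemma D.4) uses bispectral invariants of degrees $(l,l,l'')$ with $l''$ odd. With one shell these vanish identically, by antisymmetry of the coupling. The argument below avoids them.

*Proof.* The first two values follow from Schur's lemma. A generic real quadratic form has finite stabilizer, so $\operatorname{trdeg}\mathcal R\le d-3$. By the base case and the triangular rule, it suffices to prove the following for each $l\ge11$: the invariants of degree at most three in $f_1,\dots,f_l$ have partial Jacobian of rank $2l+1$ in $f_l$ at some point.

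The classical transvectant of binary forms,
$$(F,G)_k=\sum_{j=0}^k(-1)^j\binom kj\,\big(\partial_\alpha^{k-j}\partial_\beta^{j}F\big)\big(\partial_\alpha^{j}\partial_\beta^{k-j}G\big),$$
is $SL_2$-equivariant [8]. For $a<b<l$ with $a+b\ge l$, put
$$[a,b]=(f_a^+,f_b^+)_{a+b-l}\in\mathcal B_l .$$
We use the invariants $\mathbb E[Ff_l^-]$, where $F$ is some $[a,b]$, or $f_l^+$, or $f_6^0f_l^+$. By (3) and (4), we need their projections $\pi_lF$ to span $\mathcal B_l$.

Suppose $f_a=e_{a,m}$ and $f_b=e_{b,n}$, with $|m+n|\le l$. **If $|m|=a$ or $|n|=b$, then $[a,b]$ is a nonzero multiple of $e_{l,m+n}^+$.** By swapping the two forms or the two variables, it suffices to check $m=-a$. Then $f_a^+=\alpha^{2a}$, so only the term $j=0$ survives. It is nonzero because $k=a+b-l$ satisfies $k\le2a$ and $k\le b+n$.

Choose $f_a=e_{a,a}$ for $1\le a\le l-5$. Take $f_{l-4},f_{l-3},f_{l-2},f_{l-1},f_l$ to be the basis vectors with respective weights
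$$4-l,\quad -3,\quad 3,\quad 1-l,\quad l-7 .$$
Since $l\ge11$, the rule above and Lemma 3 give the following weights.

| $F$ | weights of $\pi_lF$ |
|---|---|
| $[l-4,\,l-3]$ | $1-l$ |
| $[a,\,l-1]$, for $1\le a\le l-5$ | $2-l,\dots,-4$ |
| $[a,\,l-4]$, for $l-7\le a\le l-5$ | $-3,-2,-1$ |
| $[a,\,l-3]$, for $3\le a\le l-5$ | $0,\dots,l-8$ |
| $f_l^+$ | $l-7$ |
| $[a,\,l-2]$, for $l-9\le a\le l-5$ | $l-6,\dots,l-2$ |
| $f_6^0f_l^+$ | $l-1$ |
| $[5,\,l-5]$ | $l$ |

These $2l$ vectors, together with $e_{l,-l}^+$, form a basis of $\mathcal B_l$. This remains true after replacing $f_3$ by $e_{3,3}+\delta e_{3,-1}$, for small $\delta\ne0$. After that replacement,
$$[3,\,l-1]=c\,e_{l,4-l}^++\delta c'\,e_{l,-l}^+,\qquad [l-2,\,l-1]=c''\,e_{l,4-l}^+,$$
with $c',c''\ne0$. So $e_{l,-l}^+$ also lies in the span, and the span is all of $\mathcal B_l$. ∎
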